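\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Elekes-R\'onyai Theorem for rational functions]{A short proof of the Elekes-R\'onyai Theorem for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huicochea showed that a real or complex rational function $f(x,y)$ of degree at most $d$ takes $\Omega_d(n^{4/3})$ values on every $n\times n$ grid in its domain, unless it is obtained from
\[
x+y,\qquad xy,\qquad\text{or (in the real case)}\quad \frac{x+y}{1-xy}
\]
by composing with rational functions of one variable. We give a short proof of this theorem over both fields. It needs no incidence theorem, no cell decomposition and no Elimination Theory. Apart from elementary facts, it quotes only the theorems of B\'ezout and L\"uroth.
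\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ stands for $\R$ or $\C$. If $f\in\K(x,y)$ equals $P/Q$ in lowest terms, then $\deg f:=\max\{\deg P,\deg Q\}$, and $\Dom f$ is the set of points of $\K^2$ where $Q\neq0$. Partial derivatives are written $f_x,f_y,f_{xy}$. The constants in $O_d$ and $\Omega_d$ depend only on $d$. We say that $f$ is \emph{additive}, \emph{multiplicative} or \emph{of tangent type} over $\K$ if, for some $g,l_1,l_2\in\K(t)$, it equals respectively
\[
g\big(l_1(x)+l_2(y)\big),\qquad g\big(l_1(x)\, l_2(y)\big),\qquad g\left(\frac{l_1(x)+l_2(y)}{1-l_1(x)\, l_2(y)}\right).
\]

Each of these expressions comes from a group law, and progressions in the group give $n\times n$ grids on which that law takes only $O(n)$ values. G. Elekes and L. R\'onyai proved that over $\R$ nothing else causes linear growth.

\begin{thm}\label{ER}
Fix $c\geq1$ and $d$, and let $n$ be large in terms of them. If $f\in\R(x,y)$ has degree at most $d$ and takes at most $cn$ values on a set $A\times B\subseteq\Dom f$ with $|A|=|B|=n$, then $f$ is additive, multiplicative or of tangent type over $\R$.
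\end{thm}
\begin{proof}
See \cite[Thm. 2]{ER}.
\end{proof}

For polynomials, O. E. Raz, M. Sharir and J. Solymosi reached the exponent $4/3$.

\begin{thm}\label{RSS}
A polynomial $f\in\R[x,y]$ of degree at most $d$ is additive or multiplicative with polynomial $g,l_1,l_2$, or else $|f(A,B)|=\Omega_d(n^{4/3})$ for all $A,B\subseteq\R$ of size $n$.
\end{thm}
\begin{proof}
See \cite[Cor. 3]{RSS}.
\end{proof}

F. de Zeeuw \cite[Prob. 1.2]{Zee} asked for the same bound for rational functions, and M. Huicochea \cite{Hui} obtained it. Our aim is a simpler proof of his result. For a rational function $f$ with $f_xf_y\neq0$, define
\[
H:=\frac{f_{xy}}{f_xf_y},\qquad \kappa:=H_xf_y-H_yf_x .
\]
All the counting is contained in the following statement.

\begin{thm}\label{key}
Let $f\in\C(x,y)$ satisfy $\deg f\leq d$, and suppose that none of $f_x,f_y,\kappa$ is the zero function. If $A\times B\subseteq\Dom f$ and $|A|=|B|=n$, then $|f(A,B)|=\Omega_d(n^{4/3})$.
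\end{thm}

Solving the equation $\kappa=0$ then gives the two main results of \cite{Hui}.

\begin{thm}\label{real}
Suppose that $f\in\R(x,y)$ has degree at most $d$ and is not additive, multiplicative or of tangent type over $\R$. Then all $A,B\subseteq\R$ with $|A|=|B|=n$ and $A\times B\subseteq\Dom f$ satisfy
\[
|f(A,B)|=\Omega_d\big(n^{4/3}\big).
\]
\end{thm}

\begin{thm}\label{complex}
Suppose that $f\in\C(x,y)$ has degree at most $d$ and is neither additive nor multiplicative over $\C$. Then all $A,B\subseteq\C$ with $|A|=|B|=n$ and $A\times B\subseteq\Dom f$ satisfy
\[
|f(A,B)|=\Omega_d\big(n^{4/3}\big).
\]
\end{thm}

The proof in \cite{Hui} rests on the complex incidence theorem of Solymosi and de Zeeuw \cite{SdZ}, and hence on polynomial partitioning. To apply that theorem one must control the components shared by the curves $f(x,b)=f(x',b')$, which is done there with Gr\"obner bases, Chevalley's Theorem and graph colourings. Another route starts from the Elekes-Szab\'o theorem of Raz, Sharir and de Zeeuw \cite{RSZ}. It also needs \cite{SdZ} and a study of shared components, and it describes the exceptional functions only locally. The same description appears in the work of Solymosi and J. Zahl \cite{SZ}, who obtain the better exponent $3/2$ for real sets. Incidence bounds for curves now also have algebraic proofs, by interpolation and estimates for contact multiplicities, see \cite{Lew,QH}. We use none of these results.

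Let us outline the argument and say where its ideas come from. As in \cite{SSS,RSS}, we count the solutions of $f(a,b)=f(a',b')$, regarded as incidences between points $(a,a')$ and curves $f(x,b)=f(x',b')$. We never factor these curves. We discard the $O_d(n^2)$ solutions with $H(a,b)=H(a',b')$; after this, only $O_d(1)$ curves pass through a given point with a given slope, while two given curves cross with different slopes only $O_d(1)$ times. We then count pairs of curves through a point, as in \cite[Sec. 2]{SdZ}, except that the condition of lying in the same cell is replaced by a weight. The weight is obtained by putting the vectors $(1,b,\dots,b^{k-1})$ in the radial isotropic position of F. Barthe \cite{Bar} and J. Forster \cite{For}. Rescaling followed by a trace inequality was used earlier, for problems of Sylvester-Gallai type, in \cite{BDWY,DSW}.

The function $\kappa$ equals $\partial_x\partial_y\log(f_x/f_y)$, so it is essentially the Blaschke curvature of the web given by $x,y,f$. Its vanishing is the known derivative test for local additivity, see \cite{ER,Zee}. Raz and Zahl \cite{RZ} used its nonvanishing as a source of transversality in a discretized count of the same quadruples, and our Jacobian computations are close to theirs; see also \cite{Tao,RSZ}. For polynomials, T. Tao \cite{Tao} passed from local to global structure by means of Riemann surfaces. We do this for rational functions with two commuting derivations. They show that if $\kappa=0$, then $f=g(h)$ where $h$ solves a Riccati equation, and the three normal forms of that equation give the three exceptional families.

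Section 2 collects the standard tools. The weights are built in Section 3, and the Riccati equation is derived in Section 4. Theorem \ref{key} is proven in Section 5, and Theorems \ref{real} and \ref{complex} in Section 6.

\section{Preliminaries}

\subsection*{Algebraic preliminaries}
The two results that we quote are those of L\"uroth and B\'ezout.

\begin{thm}\label{luroth}
Every field between $\K$ and $\K(x)$ is generated over $\K$ by one element.
\end{thm}
\begin{proof}
See \cite[Thm. 22.19]{Mor}.
\end{proof}

\begin{thm}\label{bezout}
Two coprime polynomials in $\C[x,y]$ of degree at most $e$ have at most $e^2$ common zeros.
\end{thm}
\begin{proof}
See \cite[Sec. 5.3]{Ful}.
\end{proof}

For $\phi,\psi\in\C(x,y)$, a \emph{simple solution} of $\phi=\psi=0$ is a point where both functions are defined, vanish, and have linearly independent gradients.

\begin{cor}\label{simple}
If $\deg\phi,\deg\psi\leq e$, then $\phi=\psi=0$ has at most $e^2$ simple solutions.
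\end{cor}
\begin{proof}
We may assume that $\phi,\psi\neq0$. Write their numerators as $wp_1$ and $wp_2$ with $p_1,p_2$ coprime. At a simple solution the numerators vanish and have independent gradients. There $w\neq0$, since otherwise both gradients would be multiples of $\nabla w$. So the point is a common zero of $p_1$ and $p_2$, and Theorem \ref{bezout} applies.
\end{proof}

\subsection*{Linear Algebra preliminaries}
We use the standard Hermitian product. If $z_1,\dots,z_N$ are unit vectors and $M:=\sum_i z_iz_i^*$, then
\begin{equation}\label{trace}
\tr M=N,\qquad \tr M^2=\sum_{i,j}|\langle z_i,z_j\rangle|^2 .
\end{equation}
The Cauchy-Schwarz inequality for the nonzero eigenvalues of $M$ therefore gives
\begin{equation}\label{rank}
N^2\leq \dim\operatorname{span}(z_1,\dots,z_N)\cdot\sum_{i,j}|\langle z_i,z_j\rangle|^2 .
\end{equation}
The next lemma is the complex form of the theorem of Barthe and Forster \cite{Bar,For}. We include a proof.

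\begin{lem}\label{forster}
Let $1\leq k<n$, and let $v_1,\dots,v_n\in\C^k$ be such that any $k$ of them are linearly independent. For some $T\in\mathrm{SL}_k(\C)$, the unit vectors $u_i:=Tv_i/\|Tv_i\|$ satisfy $\sum_i u_iu_i^*=\frac nk I$.
\end{lem}
\begin{proof}
Consider $\Phi(T):=\prod_i\|Tv_i\|$ on $\mathrm{SL}_k(\C)$. By Hadamard's inequality, the product of any $k$ of the factors is at least the absolute value of the determinant of the corresponding $v_i$, hence at least some $c>0$ independent of $T$. Taking a geometric mean, we see that the product of any $n-1$ factors is at least $c^{(n-1)/k}$. Thus $\|Tv_i\|\leq c^{-(n-1)/k}\Phi(T)$ for all $i$. As the $v_i$ span $\C^k$, the sublevel sets of $\Phi$ are compact, and $\Phi$ attains its minimum at some $T$.

For this $T$ put $M:=\sum_iu_iu_i^*$ and $E:=M-\frac nkI$. The matrix $E$ is Hermitian with trace zero, so $\exp(tE)T\in\mathrm{SL}_k(\C)$ for $t\in\R$, and
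\[
0=\frac{d}{dt}\Big|_{t=0}\log\Phi\big(\exp(tE)T\big)=\sum_iu_i^*Eu_i=\tr(EM)=\tr E^2 .
\]
Hence $E=0$.
\end{proof}

\section{Weighting pairs of points}

A set $B$ of real numbers can be cut into $k$ intervals with about $|B|/k$ elements each. This divides $B^2$ into $k^2$ cells, of which a curve of bounded degree meets $O(k)$. The function $W$ below is a substitute, valid over $\C$, for the indicator that two points share a cell.

\begin{prop}\label{weights}
Let $B\subseteq\C$ have $n$ elements and let $1\leq k<n$. There is a function $W:B^2\times B^2\to[0,1]$ with the following properties.
\begin{enumerate}
\item[i)] The sum of all the values of $W$ is $n^4/k^2$.
\item[ii)] If a nonzero polynomial $R$, of degree at most $d$ in each variable, vanishes on $Z\subseteq B^2$, then
\[
|Z|^2\leq 2dk\sum_{\beta_1,\beta_2\in Z}W(\beta_1,\beta_2).
\]
\end{enumerate}
\end{prop}
\begin{proof}
By the Vandermonde determinant, Lemma \ref{forster} applies to the vectors $v_b:=(1,b,\dots,b^{k-1})$ with $b\in B$. Let $T$ and $u_b$ be as in that lemma. For $\beta=(b,b')\in B^2$ consider the unit vector $z_\beta:=u_b\otimes u_{b'}\in\C^{k^2}$, and set
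\[
W(\beta_1,\beta_2):=|\langle z_{\beta_1},z_{\beta_2}\rangle|^2 .
\]
The matrix $\sum_\beta z_\beta z_\beta^*$ is $(n/k)^2$ times the identity of $\C^{k^2}$, so i) follows from \eqref{trace}.

By \eqref{rank}, ii) will follow if the $z_\beta$ with $\beta\in Z$ span a space of dimension at most $2dk$. Up to nonzero scalars and the invertible map $T\otimes T$, they are the vectors $v_b\otimes v_{b'}=(b^i(b')^j)_{0\leq i,j<k}$. So this dimension is the rank of the map that evaluates on $Z$ the polynomials of degree less than $k$ in each variable. If $k\leq d$, the rank is at most $k^2\leq dk$. If $k>d$, the kernel contains the product of $R$ with each polynomial of degree less than $k-d$ in each variable, and the rank is at most $k^2-(k-d)^2\leq2dk$.
\end{proof}

\section{Separating variables}

This section treats the case $\kappa=0$. The specialization in the proof is the usual way to extend L\"uroth's Theorem to several variables, and the argument with poles is the classical one that singles out Riccati equations.

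\begin{prop}\label{riccati}
Let $f\in\K(x,y)$ satisfy $f_xf_y\neq0$ and $\kappa=0$. Then there are $g\in\K(t)$, $h\in\K(x,y)$, $r\in\K(x)$ and a nonzero polynomial $q\in\K[t]$ of degree at most $2$ such that
\begin{equation}\label{ode}
f=g(h),\qquad h_x=r(x)\,q(h).
\end{equation}
\end{prop}
\begin{proof}
For $\rho:=f_x/f_y$ we have
\[
\partial_y\Big(\frac{\rho_x}{\rho}\Big)=\partial_x\Big(\frac{f_{xy}}{f_x}\Big)-\partial_y\Big(\frac{f_{xy}}{f_y}\Big)=\partial_x(Hf_y)-\partial_y(Hf_x)=\kappa=0 .
\]
Choose $y_0\in\K$ such that $r(x):=\rho(x,y_0)$ is a well-defined nonzero element of $\K(x)$. Then $r'/r=\rho_x/\rho$, so $s:=r/\rho$ lies in $\K(y)$, and $s(y_0)=1$. The derivations
\[
X:=\frac1{r(x)}\,\partial_x,\qquad Y:=\frac1{s(y)}\,\partial_y
\]
commute, and $\LL:=\{\phi\in\K(x,y):X\phi=Y\phi\}$ is a field containing $\K$ and $f$.

Let $\phi\in\LL$ be nonzero, and let $m$ be its order along $y=y_0$, that is, the exponent of $y-y_0$ in its factorization. If $m\neq0$, then $Y\phi$ has order exactly $m-1$, whereas $X\phi$ is zero or has order at least $m$. Hence $m=0$. It follows that $\phi\mapsto\phi(x,y_0)$ embeds $\LL$ in $\K(x)$ over $\K$, and Theorem \ref{luroth} gives $\LL=\K(h)$ for some $h$. In particular $f=g(h)$ with $g\in\K(t)$, and so $h_xh_y\neq0$. Since $X(Xh)=X(Yh)=Y(Xh)$, the function $Xh$ also lies in $\LL$. Thus $Xh=q(h)$ for some nonzero $q\in\K(t)$, which is \eqref{ode}.

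To determine $q$, regard $h$ as a rational function of $y$ alone, of degree $e\geq1$. It maps the projective line over an algebraic closure of $\K(x)$ onto itself. In homogeneous coordinates $h=U/V$, where $U,V$ are coprime binary forms of degree $e$ with coefficients in $\K(x)$. Then
\[
q(h)=\frac{U_xV-UV_x}{r\,V^2}
\]
is a quotient of forms of degree $2e$. So $q(h)$ is finite at each point of the projective line where $h$ is finite. As $h$ is onto, $q$ has no finite pole and is a polynomial. Degrees multiply under composition, so $e\deg q\leq2e$.
\end{proof}

\section{Proof of Theorem \ref{key}}

We now combine Proposition \ref{weights} with three applications of Corollary \ref{simple}. All the rational functions that appear have degree $O_d(1)$.

\begin{proof}(\emph{Theorem \ref{key}})
We may assume that $n$ is large in terms of $d$. The functions $H$ and $\kappa$ are defined at each point of $A\times B$ where $f_xf_y\neq0$. Let $G$ be the set of those points where moreover $\kappa\neq0$. A nonzero polynomial of degree $e$ has at most $en$ zeros in $A\times B$, so $|G|\geq n^2-O_d(n)\geq n^2/2$. Let $N$ be the number of ordered pairs of points $(a,b),(a',b')\in G$ with $f(a,b)=f(a',b')$. By the Cauchy-Schwarz inequality,
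\[
|f(A,B)|\geq \frac{|G|^2}{N}\geq\frac{n^4}{4N},
\]
so it suffices to prove that $N=O_d(n^{8/3})$.

The Jacobian of $(H,f)$ is $\kappa$, which has no zero on $G$. By Corollary \ref{simple}, the map $(H,f)$ takes each value $O_d(1)$ times on $G$. Hence only $O_d(n^2)$ of our pairs have $H(a,b)=H(a',b')$. To count the others, for $\alpha=(a,a')\in A^2$ let $Z_\alpha$ be the set of $\beta=(b,b')\in B^2$ such that
\[
(a,b),(a',b')\in G,\qquad f(a,b)=f(a',b'),\qquad H(a,b)\neq H(a',b'),
\]
and put $S:=\sum_\alpha|Z_\alpha|$. Then $N=S+O_d(n^2)$.

Let $W$ be given by Proposition \ref{weights} with $k:=\lfloor n^{2/3}\rfloor$, and write $f=P/Q$ in lowest terms. The polynomial $P(a,y)Q(a',y')-P(a',y')Q(a,y)$ vanishes on $Z_\alpha$ and has degree at most $d$ in each of $y,y'$. If $Z_\alpha$ is nonempty, this polynomial is nonzero, because $f_y$ has no zero on $G$. The Cauchy-Schwarz inequality and Proposition \ref{weights} ii) now give
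\begin{equation}\label{triples}
S^2\leq n^2\sum_{\alpha}|Z_\alpha|^2\leq 2dkn^2\sum_{\alpha}\ \sum_{\beta_1,\beta_2\in Z_\alpha}W(\beta_1,\beta_2).
\end{equation}
For $\beta=(b,b')\in Z_\alpha$, the curve $f(x,b)=f(x',b')$ passes through $\alpha$ with slope
\[
\sigma(\alpha,\beta):=\frac{f_x(a,b)}{f_x(a',b')}.
\]
We divide the triples $(\alpha,\beta_1,\beta_2)$ in \eqref{triples} into two classes.
\begin{enumerate}
\item[$\bullet$] Triples with $\sigma(\alpha,\beta_1)\neq\sigma(\alpha,\beta_2)$. Fix $\beta_1=(b_1,b_1')$ and $\beta_2=(b_2,b_2')$. Then $\alpha$ is a solution $(x,x')$ of
\[
f(x,b_1)-f(x',b_1')=0,\qquad f(x,b_2)-f(x',b_2')=0 .
\]
It is a simple solution, since the two gradients are nonzero multiples of $(\sigma(\alpha,\beta_1),-1)$ and $(\sigma(\alpha,\beta_2),-1)$. So there are $O_d(1)$ choices for $\alpha$. By Proposition \ref{weights} i), these triples have total weight $O_d(n^4/k^2)$.

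\item[$\bullet$] Triples with $\sigma(\alpha,\beta_1)=\sigma(\alpha,\beta_2)$. Fix $\alpha$ and $\beta_1\in Z_\alpha$, which can be done in $S$ ways, and put $\lambda:=\sigma(\alpha,\beta_1)$. Then $\beta_2=(b,b')$ is a solution $(y,y')$ of
\[
f(a,y)-f(a',y')=0,\qquad f_x(a,y)-\lambda f_x(a',y')=0 .
\]
Since $f_{xy}=Hf_xf_y$ and $\lambda f_x(a',b')=f_x(a,b)$, the Jacobian at $\beta_2$ is
\begin{align*}
&f_y(a',b')f_{xy}(a,b)-\lambda f_y(a,b)f_{xy}(a',b')\\
&\qquad=f_x(a,b)f_y(a,b)f_y(a',b')\big(H(a,b)-H(a',b')\big),
\end{align*}
which is nonzero because $\beta_2\in Z_\alpha$. So there are $O_d(1)$ choices for $\beta_2$. As $W\leq1$, these triples have total weight $O_d(S)$.
\end{enumerate}
Thus \eqref{triples} becomes
\[
S^2=O_d\big(n^6/k+kn^2S\big)=O_d\big(n^{16/3}+n^{8/3}S\big).
\]
Therefore $S=O_d(n^{8/3})$, and the same bound holds for $N$.
\end{proof}

\section{Proofs of the main results}

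What is left is to integrate \eqref{ode}. We do so for both fields at once.

\begin{proof}(\emph{Theorems \ref{real} and \ref{complex}})
Let $f\in\K(x,y)$ have degree at most $d$. If $f_xf_y=0$, then $f$ depends on at most one variable and is additive. If $f_xf_y\neq0$ and $\kappa\neq0$, then Theorem \ref{key} gives the bound; this covers $\K=\R$, as coprime real polynomials remain coprime over $\C$. In the remaining case take $g,h,r,q$ from Proposition \ref{riccati}. We show that $f$ has one of the excluded forms.

We may replace $h$ by its image under a M\"obius transformation over $\K$, changing $g$ and $q$ accordingly, and we may move a constant factor from $q$ to $r$. If $q=(t-c)(t-c')$ with $c,c'\in\K$, then $\tilde h:=1/(h-c)$ satisfies $\tilde h_x=-r\cdot\big(1+(c-c')\tilde h\big)$. So we may assume that $\deg q\leq1$, or that $\K=\R$ and $q$ is a quadratic without real roots. An affine change of $h$ then brings us to
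\[
q=1,\qquad q=t,\qquad\text{or (only if $\K=\R$)}\quad q=1+t^2 .
\]
Choose $y_1\in\K$ such that $l_1(x):=h(x,y_1)$ is a well-defined nonzero element of $\K(x)$. Then $h_x=r\,q(h)$ and $l_1'=r\,q(l_1)$.
\begin{enumerate}
\item[I)] If $q=1$, then $l_2:=h-l_1$ has $\partial_xl_2=0$. So $l_2\in\K(y)$ and $f=g(l_1+l_2)$.
\item[II)] If $q=t$, then $l_2:=h/l_1$ has $\partial_xl_2=0$. So $l_2\in\K(y)$ and $f=g(l_1l_2)$.
\item[III)] Let $\K=\R$ and $q=1+t^2$. Since $h$ depends on $y$, we have $1+hl_1\neq0$, and $l_2:=(h-l_1)/(1+hl_1)$ satisfies
\[
\partial_xl_2=\frac{h_x(1+l_1^2)-l_1'(1+h^2)}{(1+hl_1)^2}=0,\qquad 1-l_1l_2=\frac{1+l_1^2}{1+hl_1}\neq0 .
\]
So $l_2\in\R(y)$, and solving for $h$ gives $f=g\left(\frac{l_1+l_2}{1-l_1l_2}\right)$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
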